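\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,parskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\ol}{\overline}

\title{Non-Kac compact quantum groups with a two-dimensional generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify the compact quantum groups of non-Kac type which are generated by a two-dimensional representation, that is, the non-Kac closed quantum subgroups of the free unitary quantum groups $U_F^+$ with $F\in GL_2(\C)$. They fall into two explicit families. Besides a parameter $0<q<1$, the first depends on a submonoid of $\N$ and a phase for each of its gaps, and the second on a period, finitely many phases and the order of a determinant. The proof rests on the torsion-freeness of the fusion ring of $SU(2)$. We also show that every compact quantum group between $U(2)$ and $U_2^+$ is easy.
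\end{abstract}

\section*{Introduction}

A. Van Daele and S. Wang constructed in \cite{VDW96} the free unitary quantum groups $U_F^+$, whose closed quantum subgroups are all the compact matrix quantum groups. The first non-trivial case of the classification problem for the latter thus concerns $2\times 2$ matrices. In Kac type one meets here the dual of every group on two generators, so no list can be expected. In non-Kac type the problem has, to our knowledge, remained open.

If the generator is self-conjugate, the only non-Kac examples are the groups $SU_{\pm q}(2)$, by the work of Podle\'s \cite{Pod95}; see \cite{BN11} for self-dual generators of general Hopf algebras. Other known examples are $U_F^+$ itself \cite{Ban97} and the groups $U_q(2)$ with complex parameter \cite{ZZ05}. Neshveyev and Yamashita classified the non-Kac quantum groups with the fusion rules and dimensions of $SU(n)$ \cite{NY16}. In Kac type, Mang and Weber classified the \emph{easy} quantum groups between $U(N)$ and $U_N^+$ in terms of cyclic groups and subsemigroups of $\N$ \cite{MW}. These classifications prescribe self-duality, the fusion rules, or the shape of the intertwiners.

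Our main result, Theorem \ref{TheoMain}, is a complete classification in the non-Kac case, with no such assumption. If all tensor powers of the generator $u$ are irreducible, the quantum group is determined by the quantum dimension of $u$, a submonoid $\Sigma\subseteq\N$, and a phase for each element of $\N\setminus\Sigma$. Otherwise, it is built from finitely many cyclically permuted copies of $U_q(2)$. The same method shows that, for $N=2$, the list of Mang and Weber contains all quantum groups between $U(N)$ and $U_N^+$, easy or not.

The key idea comes from the paper of Arano and De Commer on torsion-freeness \cite{AD19}. A category is a cofinite based module over each of its fusion subrings. If the subring is torsion-free, every irreducible object has a well-defined distance to a root, and cofiniteness prevents two free subrings from both stabilizing the same object. We use this to order the factors of $u^{\otimes n}$ partially, two factors being incomparable when they can be interchanged. We also use an analysis of shortest relations between two subcategories. For subcategories of rank two, such an analysis goes back to \cite{IMP16,Liu15}; see \cite{EM22,HL26} for later developments.

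The \emph{first section} contains the arguments with fusion modules. In the \emph{second section} we construct the partial order and apply it to tensor powers. The \emph{third section} gives the examples and the classification.

\section{Edges and descents}

We write $A(1)$ for the fusion ring of $SU(2)$, with basis $[0],[1],[2],\ldots$ A based module is \emph{cofinite} if any two of its basis elements are linked by only finitely many basis elements of the ring. The following is \cite[Proposition 1.23 and Theorem 1.26]{AD19}, as $A(1)$ has no non-trivial finite fusion subring.

\begin{Theorem}[\cite{AD19}]\label{TheoAD}
Every cofinite based module over $A(1)$, or over the tensor product $A(1)\odot A(1)$, is a direct sum of copies of the standard module, that is, of the ring itself.
\end{Theorem}

Let $\mathscr{C}$ be a rigid tensor C$^*$-category with irreducible unit. We work in the rigid C$^*$-2-category whose objects are the ergodic $Q$-systems in $\mathscr{C}$ and whose \emph{arrows} are the unitary bimodules \cite{CHJP22}. The arrows from the trivial $Q$-system to itself form $\mathscr{C}$, and each ergodic $Q$-system among the arrows $p\to p$ is of the form $v\ol v$. We compose arrows from left to right and identify them with their classes in the Grothendieck groups. We put $\langle x,y\rangle=\dim\Mor(x,y)$, write $x\leq y$ if $x$ is a summand of $y$, and write $d(x)$ for the intrinsic dimension. Fix $\delta\geq 2$.

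\begin{Def}
An arrow $v:p\to p'$ of dimension $\delta$ is an \emph{edge at $p$} if $\langle \Unit,(v\ol v)^n\rangle$ is the $n$-th Catalan number for all $n$. Its \emph{colour} is the irreducible arrow $V$ with $v\ol v=\Unit+V$. Two colours $V,W$ at $p$ \emph{commute} if $V\neq W$ and $VW=WV$. A colour $V$ at $p$ is a \emph{descent} of an irreducible arrow $y$ starting at $p$ if $y\leq Vy$.
\end{Def}

If $v$ is an edge, then so is $\ol v$, and all morphisms between alternating products of $v$ and $\ol v$ are Temperley--Lieb diagrams. These products hence decompose by the rules of $A(1)$. We write $v^{[n]}$ for the top summand of the product $v\ol vv\ldots$ of length $n$. The arrows $v^{[n]}$ and $\ol v^{[n]}$ with $n\geq1$ are the \emph{letters} of $v$. Their dimensions increase strictly with $n$.

The self-conjugate arrows $V_j=v^{[2j]}$ are universal polynomials in $V$, and span a ring $R_V$ with the fusion rules of $SO(3)$. Each $V_j$ with $j\geq1$ generates $R_V$ as a fusion ring. Hence $R_V\cap R_W=\Z\Unit$ for distinct colours $V,W$.

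\begin{Lem}\label{LemRoot}
Let $v:p\to p'$ be an edge of colour $V$.
\begin{enumerate}
\item Each irreducible $y$ starting at $p$ is of the form $v^{[n]}y_0$ with $n\geq0$, where $ay_0$ is irreducible for each letter $a$ of $v$ composable with $y_0$. Moreover, $V$ is a descent of $y$ if and only if $n>0$, if and only if $\ol vy$ is reducible.
\item Multiplication by an edge, on either side, is injective on Grothendieck groups.
\item An edge at $p$ has colour $V$ if and only if it equals $v\gamma$ with $\gamma$ invertible. The only descent of an edge is its colour.
\end{enumerate}
\end{Lem}

\begin{proof}
Take the disjoint union of the irreducible arrows starting at $p$ and those starting at $p'$. Let $[1]$ act on the first by $\ol v$ and on the second by $v$. This gives a based $A(1)$-module, which is cofinite since $y'\ol y$ contains only finitely many letters. Theorem \ref{TheoAD} gives (1). It also gives (2), as $A(1)$ is a polynomial ring in $[1]$. For (3), apply (1) to an edge and compare dimensions.
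\end{proof}

\begin{Lem}\label{LemDich}
Let $V,W$ be distinct colours at $p$ which do not commute. Then the arrows $(VW)^n$ are irreducible and pairwise distinct.
\end{Lem}

\begin{proof}
In this proof, a word is a product of factors taken alternately from the families $\{V_j\}_{j\geq1}$ and $\{W_j\}_{j\geq 1}$. A relation is a non-empty word containing $\Unit$. By Frobenius reciprocity it suffices to show that there is no relation.

Suppose there is one. A shortest relation has its two ends in different families, since otherwise we could rotate it and multiply these ends. Its length is thus $2m$, with $m\geq2$, and its rotations are again relations. Expanding $\ol xy$ from the middle, we see that words of length at most $m$ are irreducible. We also see that two different such words can be isomorphic only if both have length $m$ and they end in different families.

Let $r_1\ldots r_{2m}$ be a shortest relation, say with $r_1\in R_V$. Put $z=r_2\ldots r_m$ and $z'=r_{2m}\ldots r_{m+2}$. Then
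\[r_1z=z'r_{m+1},\qquad zr_{m+1}=r_1z'.\]
As $V\leq r_1r_1$, the second identity gives
\[0\neq\langle Vzr_{m+1},zr_{m+1}\rangle=\langle Vz,zr_{m+1}r_{m+1}\rangle.\]
So $Vz=zU$ for some $U$ in the family of $r_{m+1}$, and $U\in\{V,W\}$ by dimension. It follows that $V_jz=zU_j$ for all $j$. If $r_1=V_j$, we get $zU_j=z'r_{m+1}$, so the words $z$ and $z'$ coincide. Hence $r_2=r_{2m}$. By rotation, every shortest relation satisfies $r_{i-1}=r_{i+1}$ for all $i$.

Now $V_jzU_j\ol z$ is a shortest relation for each $j\geq1$. If $m\geq3$, this gives $V_j=r_3$ for all $j$, which is absurd. So $m=2$ and $U=V$, and $zVzV$ is a relation. The same argument, applied to this relation, gives $WV=VW$, a contradiction.
\end{proof}

\begin{Lem}\label{LemSquare}
Let $v:p\to p'$ and $w$ be edges at $p$ with commuting colours $V$ and $W$. Let $V'$ be the colour of $\ol v$.
\begin{enumerate}
\item There is a unique colour $W'$ at $p'$ with $Wv=vW'$, called the \emph{transport} of $W$ along $v$. Transport is a bijection from the colours commuting with $V$ to those commuting with $V'$, and it preserves commutation.
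\item There are edges $w',v'$ with $vw'=wv'$ and $\ol vw=w'\ol{v'}$, such that the two colours at each of the four corners commute, and opposite sides are related by transport. We say that these four edges form a \emph{square}.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $j\geq1$. As $R_V\cap R_W=\Z\Unit$, the arrows $W_jv$ and $W_jv^{[3]}$ are irreducible and distinct, and
\[\langle \ol vW_jv,\ol vW_jv\rangle=\langle W_j^2,(\Unit+V)^2\rangle=2.\]
So $\ol vW_jv=W_j'+W_j''$ with two distinct irreducible summands. Each of $vW_j'$ and $vW_j''$ contains $W_jv$ once, and their sum is $2W_jv+W_jv^{[3]}$. We may thus assume that $vW_j'=W_jv$, while $vW''_j$ is reducible. By Lemma \ref{LemRoot}(2), the $W_j'$ satisfy the fusion rules of $SO(3)$. They are self-conjugate, since $d(W_j')\neq d(W_j'')$. Put $W'=W_1'$. Cancelling $v$ in $v\ol vvW'=vW'\ol vv$ gives $V'W'=W'V'$. Also $V'$ is none of the $W'_j$, as $vV'$ is reducible.

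The arrow $z=\ol vw$ is irreducible, and $z\ol z=\Unit+V'+W'+W_1''$. The part of $z\ol z$ in the subcategory generated by $W'$ is $\Unit+W'$. It is the internal endomorphism algebra of $z$ for this subcategory, hence an ergodic $Q$-system (see the proof of \cite[Lemma 3.11]{AD19}). So $\Unit+W'=w'\ol{w'}$ for an edge $w'$, and $W'$ is a colour. Transport along $\ol v$ is inverse to transport along $v$. The remaining claims in (1) follow by cancelling $v$.

Since $z\ol z$ contains $W'$ but not $W_2'$, Lemma \ref{LemRoot} gives $z=w'\ol{v'}$ for an irreducible $v'$ of dimension $\delta$. As $vw'$ is irreducible, Frobenius reciprocity and a dimension count give $vw'=wv'$. If $\widetilde V$ is the transport of $V$ along $w$, then
\[wv'\ol{v'}\,\ol w=v(\Unit+W')\ol v=(\Unit+W)(\Unit+V)=w(\Unit+\widetilde V)\ol w.\]
Hence $v'$ is an edge of colour $\widetilde V$. The same computation for the identity $w'\ol{v'}=\ol vw$ and its conjugate identifies the colours of $\ol{v'}$ and $\ol{w'}$ as transports. This proves (2).
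\end{proof}

\begin{Prop}\label{PropDesc}
\begin{enumerate}
\item Any two distinct descents of an irreducible arrow commute.
\item Let $v$ be an edge at $p$ of colour $V$, and $y$ an irreducible arrow starting at $p$ of which $V$ is not a descent. Let $a$ be a letter of $v$ ending at $p$. Then $ay$ is irreducible. One of its descents is $V$ if $a$ has even length, and the colour of $\ol v$ if $a$ has odd length. Its other descents are the descents of $y$ which commute with $V$, transported along $v$ in the odd case.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (1) is the cofiniteness argument of \cite[Theorem 1.25]{AD19}. If $V$ and $W$ are descents of $y$, then $y\leq (VW)^ny$ for all $n$. If they were distinct and did not commute, $y\ol y$ would contain infinitely many distinct irreducibles by Lemma \ref{LemDich}.

For (2), the first two claims follow from Lemma \ref{LemRoot}. By (1) and Lemma \ref{LemSquare}, every other descent of $ay$ is a colour $W$ commuting with $V$, or its transport in the odd case. Given such a $W$, form the corresponding square. Its two pairs of opposite sides define two commuting actions of $A(1)$ on the irreducible arrows starting at the four corners. At each corner the two colours are distinct, so products of a letter in one direction with a letter in the other are irreducible and pairwise distinct. We thus have a cofinite based $A(1)\odot A(1)$-module. By Theorem \ref{TheoAD}, $y$ and $ay$ correspond to elements $[0]\odot[k]$ and $[n]\odot[k]$ of a standard module. The colour in the second direction is a descent of either of them precisely when $k>0$.
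\end{proof}

\section{Partial orders and tensor powers}

\begin{Def}
Let $v_1,\ldots,v_n$ be edges with irreducible product. A \emph{diagram} for them consists of a partial order $\preceq$ on $\{1,\ldots,n\}$, contained in the usual order, and an arrow $y_J:p_\emptyset\to p_J$ for each order ideal $J$, with $y_{\{1,\ldots,k\}}=v_1\ldots v_k$. We require the following.
\begin{enumerate}
\item If $j\notin J$ and $J\cup\{j\}$ is an ideal, then $y_{J\cup\{j\}}=y_Jv_{J,j}$ for an edge $v_{J,j}$. This edge and its conjugate have \emph{label} $j$.
\item The edges at a vertex $J$, one for each element which can be added to or removed from $J$, have distinct colours. Two of these colours commute if and only if the labels are incomparable, and then the corresponding four edges of the diagram form a square.
\end{enumerate}
\end{Def}

By cancellation, $v_{J,j}$ is unique, and any two upward paths with the same endpoints have the same product. A diagram restricts to a diagram for $v_i,\ldots,v_j$.

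For a square with labels $i<j$, a \emph{flip} is a unitary $c:vw'\to wv'$, where the four edges point upward and $v,v'$ have label $i$. It is unique up to a phase. Its rotations by standard solutions of the conjugate equations are morphisms between irreducibles, and have the same norm for the standard trace. They are therefore unitary as well. Consequently, cups and caps slide through flips, and so do Jones--Wenzl projections.

A \emph{word} in a diagram is a sequence of letters of its edges, each starting at the vertex where the previous one ends. It is \emph{reduced} if there are no two letters with the same label $i$ such that all labels between them are incomparable with $i$. A letter is \emph{initial} if its label is incomparable with the labels of all letters before it. Such a letter can be moved to the front by flips.

\begin{Lem}\label{LemWords}
A non-empty reduced word is irreducible, and its descents are the colours of the edges at its starting vertex which carry its initial labels. In particular, it is not invertible. Every path of edges is a direct sum of reduced words with the same endpoints, by means of isometries in the linear monoidal $^*$-span of the flips and the standard solutions for the edges.
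\end{Lem}

\begin{proof}
The first claim follows by induction from Proposition \ref{PropDesc}(2). For the last one, multiply a reduced word on the left by an edge with label $i$. If $i$ is not an initial label, the result is reduced. Otherwise, move the initial letter with label $i$ to the front, and decompose its product with the edge by Temperley--Lieb morphisms. The resulting words are reduced.
\end{proof}

\begin{Theorem}\label{TheoDiag}
Every sequence of edges with irreducible product has a diagram. The partial order is unique, and each $y_J$ is unique up to right multiplication by an invertible arrow.
\end{Theorem}

\begin{proof}
We use induction, starting from a diagram for $v_1,\ldots,v_{n-1}$. Put $T=\{1,\ldots,n-1\}$. For an ideal $J\subseteq T$, let $z_J$ be the product of an upward path from $J$ to $T$, followed by $v_n$. It is irreducible. By Proposition \ref{PropDesc}(2) and descending induction, the descents of $z_J$ are the colours of the upward edges at $J$, and at most one further colour $W_J$. Here $W_T$ is the colour of $v_n$. For any upward edge $v_{J,j}$, the colour $W_J$ exists if and only if $W_{J\cup\{j\}}$ exists and commutes with the colour of $\ol{v_{J,j}}$. It is then the transport of $W_{J\cup\{j\}}$.

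The set $\mathcal J$ of ideals for which $W_J$ exists is thus upward closed. Suppose it contains two distinct covers $J\cup\{i\}$ and $J\cup\{j\}$ of an ideal $J$. Then $W_{J\cup\{i,j\}}$ commutes with the colours labelled $i$ and $j$ at that vertex. Transport preserves commutation, so $J\in\mathcal J$. By Newman's diamond lemma, $\mathcal J$ has a least element $I$, and $\mathcal J=\{J\mid J\supseteq I\}$.

Declare $i\prec n$ if and only if $i\in I$. For $J\supseteq I$, choose an edge $w_J$ of colour $W_J$, with $w_T=v_n$, and put $y_{J\cup\{n\}}=y_Jw_J$. Lemmas \ref{LemSquare} and \ref{LemRoot}(3) provide the edges between the new vertices, and the squares with label $n$.

We check condition (2) at $J\supseteq I$. The colour $W_J$ commutes with the colours of the upward edges by Proposition \ref{PropDesc}(1). It differs from the colour of a downward edge with label $i$, since $z_{J\setminus\{i\}}$ is irreducible. It commutes with that colour precisely when $J\setminus\{i\}\in\mathcal J$, that is, when $i\notin I$. At $J\cup\{n\}$, the edges other than $\ol{w_J}$ are the transports of the edges at $J$ whose colours commute with $W_J$. So (2) holds there too. The squares among the new vertices are transports of old ones: if $Wv=vW'$ for colours and an edge which are all transported along the $w_J$, then the same identity holds for their transports, by cancellation.

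In any diagram for $v_1,\ldots,v_n$, the descents of $z_J$ are the colours of the upward edges at $J$, by Lemma \ref{LemWords}. So the above choices were forced, which proves uniqueness.
\end{proof}

Let now $u\in\mathscr C$ be an edge. Its \emph{period} is the least $r\geq1$ for which $u^{r+1}$ is reducible. If there is no such $r$, we call $u$ \emph{aperiodic}. A \emph{monomial} is a product of factors $u$ and $\ol u$, and its \emph{degree} is the number of the former minus the number of the latter.

If $u^n$ is irreducible, then by restriction and uniqueness, the relation $i\preceq j$ in its diagram depends only on $j-i$. In the aperiodic case, a monomial is a path in the diagram of $u^n$ for large $n$, and this path is closed precisely in degree zero. Transitivity of $\preceq$ and Lemma \ref{LemWords} give the following.

\begin{Prop}\label{PropAper}
If $u$ is aperiodic, there is a submonoid $\Sigma\subseteq\N=\{0,1,\ldots\}$ such that $i\preceq j$ if and only if $j-i\in\Sigma$. For a monomial $\omega$, the space $\Mor(\Unit,\omega)$ lies in the linear monoidal $^*$-span of the flips and the standard solutions, and it is zero unless $\omega$ has degree zero.
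\end{Prop}

\begin{Prop}\label{PropPer}
Assume $u$ has period $r$.
\begin{enumerate}
\item The order in the diagram of $u^r$ is trivial. If $v$ is its edge with label $r$ starting at $\emptyset$, and $v'$ its edge with label $1$ ending at $\{1,\ldots,r\}$, then $uv$ and $v'u$ contain invertible arrows. The object $u^{r+1}$ has two irreducible summands.
\item For a monomial $\omega$ of degree zero, $\langle\Unit,\omega\rangle$ depends only on $\omega$ and $r$.
\item The object $u^{2r}$ has a unique invertible summand $g$. If $g$ has infinite order, every monomial containing $\Unit$ has degree zero. If $g$ has order $\ell$, every such monomial has degree in $2r\ell\Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
As $uu^r$ is reducible, the colour of $\ol u$ is a descent of $u^r$. So it is the colour of an edge at $\emptyset$, with label $j$ say. It is then a descent of $u^j$ as well, so $u^{j+1}$ is reducible and $j=r$. Thus $r$ is minimal for $\preceq$, and the order is trivial. Lemma \ref{LemRoot}(3) shows that $uv$ contains an invertible, and the claim on $v'$ follows by conjugation. Finally, $u^r$ is the product of $v$ and an irreducible arrow which is a root for the colour of $\ol v$ in the sense of Lemma \ref{LemRoot}(1). So $u^{r+1}$ has two summands.

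Let $C_1,\ldots,C_r$ be the pairwise commuting colours at $\emptyset$, with indices modulo $r$. Then
\[u\ol u=\Unit+C_1,\qquad \ol uu=\Unit+C_r,\qquad uC_i=C_{i+1}u.\]
For $i<r$, the last identity is transport along the first factor. For $i=r$, it follows from the first two. Write $u^{-n}=\ol u^{\,n}$. By these identities and their conjugates, a monomial of degree $n$ equals $Pu^n$, where $P$ is a polynomial in the $C_i$ depending only on the monomial and on $r$. Products of letters from different rings $R_{C_i}$ are reduced words. So the multiplicity of $\Unit$ in $P$ is computed as in $SO(3)^r$, and $P$ contains no other invertible. This proves (2).

We have $u^r\ol u^{\,r}=\prod_i(\Unit+C_i)=\ol u^{\,r}u^r$, so each $C_i$ is a descent of $\ol u^{\,r}$. Removing these descents one at a time by Lemma \ref{LemRoot} and Proposition \ref{PropDesc}, we find $\ol u^{\,r}=a_1\ldots a_ry$, where $a_i$ is a letter of the diagram with label $i$. By dimension, each $a_i$ is an edge and $y$ is invertible. Hence $u^r=\ol u^{\,r}g$ with $g$ invertible, and $u^{2r}=\prod_i(\Unit+C_i)g$.

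It follows that a monomial of degree $n\geq0$ equals $Pu^sg^k$, with $P$ a polynomial in the $C_i$, $n=s+2rk$ and $|s|\leq r$. If $s\neq0$, then $Pu^s$ or its conjugate is a combination of paths with distinct endpoints, and so contains no invertible. If $s=0$, the monomial can contain $\Unit$ only when $g^k=\Unit$. Negative degrees are treated by conjugation.
\end{proof}

\section{Classification}

We describe a compact quantum group by its Hopf $^*$-algebra $H$, and take for $\mathscr C$ the category of finite-dimensional unitary corepresentations. We consider pairs $(H,u)$ with $u$ a two-dimensional unitary corepresentation whose entries generate $H$. An isomorphism of pairs must preserve $u$ up to unitary equivalence. By Tannaka--Krein duality \cite{NT13}, a pair is determined by the concrete spaces $\Mor(\Unit,\omega)$ for the monomials $\omega$.

If $H$ is not of Kac type, then $u$ is irreducible of dimension $d(u)=q+q^{-1}$ with $0<q<1$. There is an orthonormal basis $e_0,e_1$, unique up to phases, in which the standard solution $\Unit\to u\ol u$ is
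\begin{equation}\label{EqCup} q^{-1/2}e_0\otimes\ol{e_0}+q^{1/2}e_1\otimes\ol{e_1}.\end{equation}
We put $\delta=q+q^{-1}$.

Let $t=(t_{ab})_{a,b\in\{0,1\}}$ be the fundamental corepresentation of $U_q(2)$, that is, the product of the one of $SU_q(2)$ with a central group-like unitary. The vector $e_0\otimes e_1-qe_1\otimes e_0$ spans the one-dimensional summand $\det t$ of $t\otimes t$. For copies $t^{(i)}$ of $t$ and phases $\lambda_d$, we consider the relations
\begin{equation}\label{EqRel}\lambda_{j-i}^{ac}\,t^{(i)}_{ab}t^{(j)}_{ce}=\lambda_{j-i}^{be}\,t^{(j)}_{ce}t^{(i)}_{ab},\qquad a,b,c,e\in\{0,1\}.\end{equation}
They say that $e_a\otimes e_c\mapsto\lambda_{j-i}^{ac}e_c\otimes e_a$ intertwines $t^{(i)}\otimes t^{(j)}$ and $t^{(j)}\otimes t^{(i)}$.

Imposing \eqref{EqRel} for a set of pairs $i<j$ gives a Hopf $^*$-algebra $A$. It is the twist of a graph product of copies of $U_q(2)$ by the bicharacter of the diagonal tori with value $\lambda_{j-i}$ on the pair $(t^{(i)}_{11},t^{(j)}_{11})$, for the chosen pairs, and value $1$ on the other pairs of generators. So $A$ is a compact quantum group with the fusion rules of this graph product. Its irreducibles are the reduced words in the irreducibles of the factors, up to the prescribed commutations \cite{CF17}.

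\begin{Exa}\label{ExaAper}
Let $\Sigma\subseteq\N$ be a submonoid and $\lambda\in\T^{\N\setminus\Sigma}$. Define $A$ using copies $t^{(i)}$, $i\in\Z$, with \eqref{EqRel} whenever $j-i\in\N\setminus\Sigma$. Form the crossed product $A\rtimes\Z$ by a group-like unitary $\sigma$ with $\sigma t^{(i)}\sigma^{-1}=t^{(i+1)}$. We write $H(q,\Sigma,\lambda)$ for the Hopf $^*$-subalgebra generated by $u=t^{(0)}\sigma$.
\end{Exa}

\begin{Exa}\label{ExaPer}
Let $r\geq1$, and let $\mu,\lambda_1,\ldots,\lambda_{r-1}\in\T$ satisfy $\lambda_j\lambda_{r-j}=1$. Define $A$ using $t^{(0)},\ldots,t^{(r-1)}$, with \eqref{EqRel} for all $0\leq i<j<r$, and put $t^{(i+r)}_{ab}=\mu^{a-b}t^{(i)}_{ab}$. The condition on $\lambda$ ensures that the shift is an automorphism. We write $H(q,r,\lambda,\mu,\infty)$ for the Hopf $^*$-subalgebra of $A\rtimes\Z$ generated by $u=t^{(0)}\sigma$.

The invertible summand of $u^{2r}$ is $g=\det t^{(0)}\cdots\det t^{(r-1)}\sigma^{2r}$, and \eqref{EqRel} gives
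\[gu_{ab}g^{-1}=\nu^{a-b}u_{ab},\qquad \nu=\mu^2\lambda_1\cdots\lambda_{r-1}.\]
So for $\ell\geq1$, the element $g^\ell$ is central if and only if $\nu^\ell=1$. In that case, we write $H(q,r,\lambda,\mu,\ell)$ for the quotient by the relation $g^\ell=1$.
\end{Exa}

The case $\Sigma=\N$ gives $U_F^+$. The case $r=1$ gives the groups $U_q(2)$ with complex parameter and their subgroups $\det^\ell=1$, among which are $SU_{\pm q}(2)$.

\begin{Theorem}\label{TheoMain}
Let $H$ be a compact quantum group of non-Kac type, generated by a two-dimensional unitary corepresentation $u$. Then $(H,u)$ is isomorphic to one of the pairs of Examples \ref{ExaAper} and \ref{ExaPer}, for a unique choice of the parameters.
\end{Theorem}

We first compute the flips. For this, $u$ need not generate $H$.

A $Q$-system in $\mathscr C$ is a finite-dimensional C$^*$-algebra with a coaction \cite[Proposition 3.4]{AD19}. Matrix algebras are Morita equivalent to $\C$. So on the objects whose algebra is a matrix algebra, the forgetful functor extends to a unitary 2-functor $\mathcal F$ into Hilbert spaces. As in \cite{NT13}, the standard solutions define positive operators $\rho_y$ on $\mathcal F(y)$, which are natural and multiplicative in $y$ and satisfy $\mathrm{Tr}\,\rho_y=\mathrm{Tr}\,\rho_y^{-1}=d(y)$. If $v$ is an edge with $\dim\mathcal F(v)=2$, then $\rho_v$ has eigenvectors $e_0,e_1$ with eigenvalues $q^{-1},q$, and the standard solution is again \eqref{EqCup}.

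\begin{Lem}\label{LemFlip}
The corepresentation $u$ is an edge. If $u^n$ is irreducible, all vertices of its diagram are matrix algebras, and $\mathcal F$ is two-dimensional on all edges. One can choose the eigenbases, extending the given one on the factors $u$, and the flips, such that each flip with labels $i<j$ is
\begin{equation}\label{EqFlip} e_a\otimes e_b\mapsto\lambda_{j-i}^{ab}\,e_b\otimes e_a.\end{equation}
The phases $\lambda_d$ are independent of $n$ and of all choices.
\end{Lem}

\begin{proof}
The entries of $u\ol u$ generate a quotient of the Hopf $^*$-algebra of $SO_q(3)$ \cite{Ban97}. By \cite{Pod95}, the proper closed quantum subgroups of $SO_q(3)$ are subgroups of a circle. As $\rho_{u\ol u}\neq1$, the quotient is not proper, and $u$ is an edge.

Any two maximal chains of ideals are connected through squares. So suppose that $vw'=wv'$ is a square, and that the claims on vertices and edges hold along $vw'$. From $Wv=vW'$ we see that $\rho_W$ and $\rho_{W'}$ both have the simple eigenvalues $q^{-2},1,q^2$. Hence $\mathcal F(w\ol w)$ is a four-dimensional C$^*$-algebra with a non-trivial one-parameter group of automorphisms, and so equals $M_2(\C)$. It is Morita equivalent to the algebra at the fourth corner. The claims therefore hold along $wv'$.

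A flip $c:vw'\to wv'$ commutes with $\rho$, so it sends $e_a\otimes e_a$ to a multiple of itself. Let $a\neq b$, and consider the unitary rotation $\hat c:\ol wv\to v'\ol{w'}$. By \eqref{EqCup},
\[\langle \hat c(\ol{e_b}\otimes e_a),e_a\otimes\ol{e_b}\rangle=\langle c(e_a\otimes e_b),e_b\otimes e_a\rangle.\]
The two vectors on the left span the eigenspaces of $\rho$ for one and the same simple eigenvalue $q^{\pm2}$. So this number has modulus one. Thus $c(e_a\otimes e_b)=c_{ab}\,e_b\otimes e_a$, and we normalize $c$ by $c_{00}=1$.

Consider a cube in the diagram, with labels $i<j<k$. The two composites of three flips which reverse the order of the labels are morphisms between irreducibles. They agree on $e_0\otimes e_0\otimes e_0$, so they are equal.

Regard $c_{10}$ and $c_{01}$ as phases which carry the vector $e_1$ across the square, for the smaller and the larger label respectively. Evaluating the cube identity on vectors with a single factor $e_1$, we see that this operation is flat. The edges with a given label form an interval in the distributive lattice of ideals, and in such an interval any two upward paths with the same endpoints are connected through diamonds. We can hence rescale the vectors $e_1$ so that $c_{10}=c_{01}=1$ everywhere. Each label occurs on exactly one of the factors $u$, so the basis there can be kept.

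Evaluating on vectors with two factors $e_1$ now shows that $c_{11}$ agrees on opposite faces of a cube. It thus depends only on the labels $i,j$. It equals the cross ratio $c_{00}c_{11}/c_{01}c_{10}$, which is unaffected by all choices. By restriction and the uniqueness in Theorem \ref{TheoDiag}, it depends only on $j-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMain}]
Assume first that $u$ is aperiodic. Proposition \ref{PropAper} and Lemma \ref{LemFlip} attach invariants $(q,\Sigma,\lambda)$ to the pair. They also show that each $\Mor(\Unit,\omega)$ is spanned by vectors built from \eqref{EqCup} and \eqref{EqFlip}, according to rules which depend only on $\Sigma$. So these invariants determine the pair.

In Example \ref{ExaAper}, the power $u^n=t^{(0)}\cdots t^{(n-1)}\sigma^n$ is irreducible. Take the order defined by $\Sigma$ on the indices, and put $y_J=\prod_{i\in J}t^{(i)}$, multiplied by $\sigma^{|J|}$. By the fusion rules of the graph product, this is a diagram for $u^n$ over $A\rtimes\Z$, and its flips are given by \eqref{EqRel}. A diagram over the Hopf $^*$-subalgebra generated by $u$ is also one over $A\rtimes\Z$. By uniqueness, the example has the invariants $(q,\Sigma,\lambda)$.

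Assume now that $u$ has period $r$. Number the factors of $u^{r+1}$ from $0$ to $r$. By Proposition \ref{PropPer}(1), we can flip the factor $0$ past the factors $1,\ldots,r-1$, after which its product with the factor $r$ contains an invertible arrow. The inclusion of this arrow is \eqref{EqCup} followed by a unitary which commutes with $\rho$. So its range is spanned by $\mu e_0\otimes e_1-qe_1\otimes e_0$ for some $\mu\in\T$. The smaller summand of $u^{r+1}$ is therefore the span $E$ of the vectors
\begin{equation}\label{EqE}\mu\,e_0\otimes e_x\otimes e_1-q\Big(\prod_{j=1}^{r-1}\lambda_j^{-x_j}\Big)e_1\otimes e_x\otimes e_0,\qquad x\in\{0,1\}^{r-1},\end{equation}
where $e_x=e_{x_1}\otimes\cdots\otimes e_{x_{r-1}}$. If we flip the factor $r$ to the left instead, we find that $E$ is spanned by the vectors
\[\mu'\Big(\prod_{j=1}^{r-1}\lambda_{r-j}^{-x_j}\Big)e_0\otimes e_x\otimes e_1-q\,e_1\otimes e_x\otimes e_0\]
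for some $\mu'\in\T$. Comparison gives $\lambda_j\lambda_{r-j}=1$. The subspace $E$ determines $\lambda$ and $\mu$, and it does not depend on the phases of $e_0,e_1$. So $(q,r,\lambda,\mu)$ and the order $\ell$ of $g$ are invariants of the pair.

In $H_0=H(q,r,\lambda,\mu,\infty)$, the power $u^r$ is irreducible, and \eqref{EqE} spans a subcorepresentation of $u^{r+1}$ by \eqref{EqRel}. So this pair has the invariants $(q,r,\lambda,\mu,\infty)$. Intersecting the intertwiner spaces of $H$ and $H_0$, we obtain by Tannaka--Krein duality a third non-Kac pair. Its generator has an irreducible $r$-th power, and $E$ is invariant in its $(r+1)$-th power. It hence has period $r$. By Proposition \ref{PropPer}(2), for $\omega$ of degree zero the spaces $\Mor(\Unit,\omega)$ of the three pairs have the same dimension. So these spaces coincide.

If $\ell=\infty$, Proposition \ref{PropPer}(3) now gives $H\cong H_0$. Otherwise, it shows that $H$ is graded by $\Z/2r\ell\Z$, with $u$ in degree one. Let $z$ generate $\Z$, and consider the Hopf $^*$-subalgebra of $H\otimes\C[\Z]$ generated by $uz$. It has the same invariant vectors as $H$ in degree zero, and none in other degrees. So it is $H_0$. In it, $g^\ell$ is the central element $z^{2r\ell}$, and the quotient by $z^{2r\ell}=1$ is $H$. Hence $\nu^\ell=1$ and $H\cong H(q,r,\lambda,\mu,\ell)$.

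Conversely, let $\nu^\ell=1$. Then $g^\ell$ is central of degree $2r\ell$ in the $\Z$-graded algebra $H_0$, so each homogeneous component of $H_0$ embeds into the quotient. The latter thus has the invariants $(q,r,\lambda,\mu,\ell)$.
\end{proof}

We end with an application in Kac type. A closed quantum subgroup of $U_N^+$ is \emph{easy} if its intertwiner spaces are spanned by the linear maps associated with two-coloured partitions.

\begin{Theorem}
Every compact quantum group $G$ with $U(2)\subseteq G\subseteq U_2^+$ is easy, and hence occurs in the list of \cite{MW}.
\end{Theorem}

\begin{proof}
Take $\delta=2$. The fundamental corepresentation $u$ is an edge for $U(2)$ and for $U_2^+$, and so also for $G$. Projective representations of $SU(2)$ lift uniquely, so $\mathcal F$ takes values in the representations of $SU(2)$. Using their characters in place of the spectrum of $\rho$, the second paragraph of the proof of Lemma \ref{LemFlip} shows that all vertices of a diagram are matrix algebras, and that $\mathcal F$ sends each edge to the defining representation $\C^2$.

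A flip is then of the form $\alpha+\beta P$, with $P(\xi\otimes\eta)=\eta\otimes\xi$. Its unitarity gives $|\alpha|^2+|\beta|^2=1$. Its rotation is unitary, and differs from $\beta P$ by an operator of rank at most one, so $|\beta|=1$. We may hence take all flips equal to $P$. If $u$ is aperiodic, Proposition \ref{PropAper} shows that the intertwiner spaces are spanned by pair partitions.

If $u$ has period $r$, then by Proposition \ref{PropPer}(1) the tensors which are antisymmetric in the two outer factors form a summand of $u^{r+1}$. So the transposition of these factors is an intertwiner. The easy quantum group $G_0$ defined by this transposition contains $G$, and therefore also has period $r$. By Proposition \ref{PropPer}(2), $G$ and $G_0$ have the same invariant vectors in degree zero. Both contain the scalar matrices in $U(2)$, so they have none in other degrees. Hence $G=G_0$.
\end{proof}

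\end{document}
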